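\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BY}{{\mathbb Y}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\by}{{\bf y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Poisson process Fock space representation\\
beyond square integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\eta$ be a Poisson process with a $\sigma$-finite intensity measure
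on a general measurable space. Last and Penrose expressed the $L^2$-norm
of a function of $\eta$ through its expected iterated differences.
We extend their isometry to $L^p$, $1<p<\infty$, as a two-sided inequality
with optimal weights. The same method gives the exact $L^p$-norm of second
quantized operators. We deduce a chaos expansion in $L^p$ and a covariance
identity for conjugate exponents, and determine the exponents for which
the original series converges. Finally we find the exact Orlicz condition
under which the isometry remains true as an identity in $[0,\infty]$.
\end{abstract}

\section{Introduction}\label{secintro}

This paper determines what becomes of the Fock space representation of
a Poisson process when square integrability is dropped. Throughout, $\eta$
is a Poisson process on a measurable space $(\BY,\YY)$ with $\sigma$-finite
intensity measure $\lambda\ne0$. No further assumption is made on
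$\BY$ or $\lambda$.

We first fix notation, mostly that of Last and Penrose \cite{LP11}.
The process $\eta$ takes values in the space $\bN$ of $\sigma$-finite
counting measures on $\BY$ and has distribution $\BP_\eta$. We write $L^p$
for the complex space $L^p(\BP_\eta)$ and $\|\cdot\|_p$ for the $L^p$-norm
of a random variable, with $\|f\|_p:=\|f(\eta)\|_p$.
For measurable $f:\bN\to\C$ let $D_yf(\mu):=f(\mu+\delta_y)-f(\mu)$ and
$$
T_nf(y_1,\ldots,y_n):=\BE D_{y_1}\cdots D_{y_n}f(\eta),\qquad
T_0f:=\BE f(\eta).
$$
Call $f$ {\em admissible} if
$\BE|f(\eta+\delta_{y_1}+\ldots+\delta_{y_n})|<\infty$ for all $n\ge0$ and
$\lambda^n$-a.e.\ $(y_1,\ldots,y_n)$. This says just that all the $T_nf$ are
defined, and it holds whenever $f\in L^p$ for some $p>1$.
Put $\langle h,k\rangle_n:=\int hk\,d\lambda^n$, without complex conjugation.
Theorem 1.1 of \cite{LP11} states that
\begin{align}\label{LP}
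\BE f(\eta)g(\eta)=\sum_{n=0}^\infty\frac1{n!}\langle T_nf,T_ng\rangle_n,
\qquad f,g\in L^2.
\end{align}

To pass to other exponents we integrate with respect to the factorial
measure $\eta^{(n)}$, which counts $n$-tuples of distinct points of $\eta$,
instead of its mean $\lambda^n$. For admissible $f$ and $\rho>0$ let
\begin{align}\label{Sdef}
S_\rho f:=\Big(\sum_{n=0}^\infty\frac{\rho^{2n}}{n!}
\int|T_nf|^2\,d\eta^{(n)}\Big)^{1/2},
\end{align}
the term with $n=0$ being $|T_0f|^2$. Then \eqref{LP} is equivalent to
$\|f\|_2=\|S_1f\|_2$. For $1<p<\infty$ define
$$
\Psi_p(a):=|1+a|^p-1-p\re a,\qquad a\in\C,
$$
and let $\alpha_p$ and $\beta_p$ be the infimum and the supremum of
$$
|a|^{-1}\big((1+\Psi_p(a))^{2/p}-1\big)^{1/2},\qquad a\in\R\setminus\{0\}.
$$
We shall see that $0<\alpha_p\le\beta_p<\infty$. Our main result is
the following.

\begin{theorem}\label{tfock}
Let $1<p<\infty$ and $f\in L^p$. Then
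\begin{align}\label{main}
\|S_{\alpha_p}f\|_p\le\|f\|_p\le\|S_{\beta_p}f\|_p.
\end{align}
Whatever $\lambda$ is, $\alpha_p$ cannot be increased and $\beta_p$ cannot
be decreased. If $\lambda(\BY)=\infty$, this remains so even when
constant factors are allowed in \eqref{main}.
\end{theorem}

Since $\alpha_2=\beta_2=1$, the case $p=2$ is the theorem of Last and Penrose.
For another example, $\alpha_4^2$ and $\beta_4^2$ are the two positive roots
of $x^3-3x^2-x+1$. In Section \ref{sfock} we obtain the best constant factors
for every $\rho$ and $\lambda$. One would like a description of $L^p$
with the same expression on both sides of \eqref{main}. Remark \ref{rlattice}
shows that for $p\neq2$ no such description in terms of the $|T_nf|$ exists.

The earlier result closest to Theorem \ref{tfock} is Bourgain's
symmetrization theorem for finite product spaces \cite{Bo80}; see
\cite[Section 10.4]{OD14}, and \cite{Ho24} for a recent extension. It compares
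a function with a damped and randomly signed version of its Hoeffding
decomposition. Its proof in \cite{OD14} already uses pointwise inequalities for
$\Psi_p$ on the real line. On Poisson space, moment bounds are known
in terms of the random gradient $D_yf(\eta)$, such as Trauthwein's
$p$-Poincar\'e inequality \cite{Tr22}, and for multiple integrals of a fixed
order, as in Adamczak and Kutek \cite{AK24}. We know of no earlier
sharp $L^p$ form of \eqref{LP}.

In Section \ref{schaos} we turn to the chaos expansion
$f(\eta)=\sum_nI_n(T_nf)/n!$, proved for $f\in L^2$ in
\cite[Theorem 1.3]{LP11}; here $I_n$ is the multiple Wiener-It\^o integral. Let
$$
\Lambda_p:=\{z\in\C:\Psi_p(za)\le\Psi_p(a)\text{ for all }a\in\C\},
$$
and let $r_p$ be the radius of the largest disc about $0$ contained
in $\Lambda_p$. We shall see that $0<r_p<1$ for $p\neq2$.

\begin{theorem}\label{tchaos}
Let $1<p<\infty$. The map $f\mapsto I_n(T_nf)/n!$ extends from $L^p\cap L^2$
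to an operator $J_n$ on $L^p$ with $\|J_n\|\le r_p^{-n}$, and
\begin{align}\label{chaos}
f=\lim_{\varepsilon\downarrow0}\sum_{n=0}^\infty
\frac{J_nf}{\Gamma(1+\varepsilon n)},\qquad f\in L^p,
\end{align}
with convergence in $L^p$. If $\lambda(\BY)=\infty$, then
$\limsup_n\|J_n\|^{1/n}=1/r_p$.
\end{theorem}

For product spaces, boundedness of the corresponding projections is due to
Bourgain \cite{Bo80}. Kwapie\'n \cite{Kw10} gave the bound $(cp/\log p)^n$
for $p\ge2$, with an absolute constant $c$. Theorem \ref{tchaos} identifies
the exact base in the Poisson case, and $1/r_p\sim2p/\log p$ as $p\to\infty$
(Remark \ref{rrp}). The weights in \eqref{chaos} are those of the classical
Mittag-Leffler summation method \cite{Ha49}.

We derive Theorem \ref{tchaos} from Theorem \ref{tnorm}, which computes the
$L^p$-norm of a second quantized operator and shows that it is determined by
exponential functions. On Poisson space these operators were studied by
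Surgailis \cite{Su84}, who showed in particular that hypercontractivity fails.
Gaussian results of this kind are due to Epperson \cite{Ep89} and Lieb
\cite{Li90}. Our main tool, Lemma \ref{linterp}, is a Poisson version of
the interpolation that Janson \cite{Ja97} used in the Gaussian case.

Section \ref{scov} treats \eqref{LP} for two different exponents.

\begin{theorem}\label{tcov}
{\rm (i)} Let $1<p,q<\infty$ with $1/p+1/q=1$, and let $f\in L^p$, $g\in L^q$.
Then $T_nf\,T_ng\in L^1(\lambda^n)$ for all $n$, and
\begin{align}\label{cov}
\BE f(\eta)g(\eta)=\lim_{\varepsilon\downarrow0}\sum_{n=0}^\infty
\frac{\langle T_nf,T_ng\rangle_n}{n!\,\Gamma(1+\varepsilon n)}.
\end{align}
The series $\sum_nz^n\langle T_nf,T_ng\rangle_n/n!$ has radius of convergence
at least $r_p$. If $\lambda(\BY)=\infty$, the radius equals $r_p$ for some
$f$ and $g$.

{\rm (ii)} Let $1<p,q\le\infty$ with $1/p+1/q\le1$. The series in \eqref{LP}
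converges for all $f\in L^p$ and $g\in L^q$ if and only if either
$\min(p,q)\ge2$, or $\lambda(\BY)<\infty$ and $1/p+1/q<1$. In these cases it
converges absolutely to $\BE f(\eta)g(\eta)$.
\end{theorem}

It remains to ask how much must be known about $f$ in advance for \eqref{main}
to hold, and in particular for convergence of the Fock series to imply
$f\in L^2$. A {\em weight} is a nondecreasing function $W:\R_+\to\R_+$ vanishing
on $[0,1]$ such that $t\mapsto W(e^t)$ is convex, $W(x)/\log x\to\infty$ and
$W(x)=O(x)$ as $x\to\infty$. Let $\ell(t):=\log t/\log\log t$ for $t\ge e^e$ and
$\ell(t):=0$ otherwise. Put $V(t):=t\exp[W(\ell(t))]$ and $f^-:=\max(-f,0)$.

\begin{theorem}\label{tthresh}
Let $W$ be a weight.

{\rm (i)} Suppose that $\int_1^\infty W(x)x^{-3/2}dx=\infty$. Let $f$ be real and
admissible with $\BE V(f^-(\eta))<\infty$. Then \eqref{main} holds for all
$1<p<\infty$, infinite values being allowed. In particular,
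\begin{align}\label{iso}
\BE f(\eta)^2=\sum_{n=0}^\infty\frac1{n!}\int(T_nf)^2d\lambda^n
\quad\text{in }[0,\infty].
\end{align}

{\rm (ii)} If the integral is finite, there is a real admissible $f$ with
$\BE V(|f(\eta)|)<\infty$ such that the left side of \eqref{iso} is infinite
and the right side is zero.
\end{theorem}

Thus \eqref{iso} holds for every nonnegative $f$ for which it makes sense.
For signed $f$, consider the condition obtained by taking
$V(t)=t\exp[(\log t)^{1/2}(\log\log t)^{-\delta}]$ for large $t$.
Weights proportional to $\sqrt x\,(\log x)^{1/2-\delta}$ at infinity show
that it is sufficient if and only if $\delta\le3/2$.
D\"obler and Peccati \cite{DP18} and Cristofaro and Peccati \cite{CP25}
deduce square integrability from that of the $T_nf$ when $f$ is a product of
functions with finite chaos expansions. Their results use this structure
in place of an integrability condition, and are complementary to ours.
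The proof of Theorem \ref{tthresh}, in Section \ref{sthresh}, is a reduction
to the classical arguments of Carleman and Krein for the moment problem.
The same integral appears in Carleson's uniqueness theorem for power
series \cite{Ca52}.

\section{Fock space representation in $L^p$}\label{sfock}

Fix $1<p<\infty$. We may assume that $\eta$ is a countable sum of Dirac
measures \cite[Corollary 3.7]{LP17}. Write $\mu(h):=\int h\,d\mu$ and
$\YY_0:=\{B\in\YY:\lambda(B)<\infty\}$. For $\by\in\BY^n$ let
$\delta_\by:=\sum_i\delta_{y_i}$. The Mecke formula \cite[Theorem 4.4]{LP17} says
that, for measurable $h\ge0$,
\begin{align}\label{Mecke}
\BE\int h(\eta,\by)\,\eta^{(n)}(d\by)
=\int\BE h(\eta+\delta_\by,\by)\,\lambda^n(d\by).
\end{align}
For admissible $f$ put $R_nf(\by):=\BE f(\eta+\delta_\by)$. With
$\by_J:=(y_j)_{j\in J}$ and sums over $J\subset\{1,\ldots,n\}$, we have
almost everywhere
\begin{align}\label{TR}
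T_nf(\by)=\sum_J(-1)^{n-|J|}R_{|J|}f(\by_J),\qquad
R_nf(\by)=\sum_JT_{|J|}f(\by_J).
\end{align}
Write $Tf:=(T_nf)_{n\ge0}$.

Let $\bU$ be the space of bounded measurable $u:\BY\to\C$ vanishing outside
a set in $\YY_0$. For $u\in\bU$ define the {\em exponential function}
$$
e_u(\mu):=e^{-\lambda(u)}\prod_{y\in\mu}(1+u(y)).
$$
Here points are counted with multiplicity, and $e_u(\mu):=0$ if
$\mu(\{u\ne0\})=\infty$. Let $\bG$ be the linear span of these functions. Put
$$
\Phi_\rho(a):=(1+\rho^2|a|^2)^{p/2}-1,\qquad a\in\C.
$$
From $\BE e_u(\eta)=1$ and $D_ye_u=u(y)e_u$ we get $T_ne_u=u^{\otimes n}$,
and hence $(S_\rho e_u)^2=\prod_{y\in\eta}(1+\rho^2|u(y)|^2)$. It follows that
\begin{align}\label{expo}
\|e_u\|_p^p=e^{\lambda(\Psi_p(u))},\qquad
\|S_\rho e_u\|_p^p=e^{\lambda(\Phi_\rho(u))},\qquad
\BE e_u(\eta)e_v(\eta)=e^{\lambda(uv)}.
\end{align}

\begin{lemma}\label{lbasic}
{\rm (i)} If $f\in L^1$ and $\BE f(\eta)e^{-\eta(v)}=0$ for all nonnegative
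$v\in\bU$, then $f=0$. The space $\bG$ is dense in $L^p$.

{\rm (ii)} Every $f\in L^p$ is admissible, and $T_n$ is continuous from $L^p$ to
$L^1(B^n,\lambda^n)$ for $B\in\YY_0$. The map $T$ is injective on $L^p$.
\end{lemma}
{\sc Proof:} The functions $\mu\mapsto e^{-\mu(v)}$ form a multiplicative class
that generates the $\sigma$-field of $\bN$; see the proof of
\cite[Lemma 2.2]{LP11}. So the first claim follows from the monotone class
theorem. As these functions belong to $\bG$, density follows by the
Hahn-Banach theorem.

By \eqref{Mecke}, $\int_{B^n}R_n|f|\,d\lambda^n\le\BE|f(\eta)|\eta(B)^n\le C\|f\|_p$.
With \eqref{TR} this gives admissibility and continuity. If $Tf=0$, then all
$R_nf$ vanish almost everywhere, so for $u\in\bU$,
$$
\BE f(\eta)\prod_{y\in\eta}(1+u(y))
=\sum_{n=0}^\infty\frac1{n!}\langle R_nf,u^{\otimes n}\rangle_n=0.
$$
Fubini's theorem applies because $\BE|f(\eta)|c^{\eta(B)}<\infty$ for all $c>0$.
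Now use (i).\qed

\vspace{0.3cm}
The function $\Psi_p$ is strictly convex and positive away from $0$, has a
positive definite Hessian at $0$, and is asymptotic to $|a|^p$ at infinity.
Hence there are constants $c,C>0$ with
\begin{align}\label{size}
c|a|^2(1+|a|)^{p-2}\le\Psi_p(a)\le C|a|^2(1+|a|)^{p-2},\qquad a\in\C.
\end{align}
This implies $0<\alpha_p\le\beta_p<\infty$. Define
$$
\kappa_-(\rho):=\sup_{a\in\R}(\Phi_\rho(a)-\Psi_p(a)),\qquad
\kappa_+(\rho):=\sup_{a\in\R}(\Psi_p(a)-\Phi_\rho(a)).
$$
Both are nonnegative. Moreover $\kappa_-(\rho)=0$ if and only if $\rho\le\alpha_p$,
and $\kappa_+(\rho)=0$ if and only if $\rho\ge\beta_p$.

\begin{lemma}\label{lreal}
The suprema defining $\kappa_\pm(\rho)$ are unchanged if taken over $a\in\C$.
\end{lemma}
{\sc Proof:} The case $p=2$ is trivial. On the circle $|a|=s$ the function
$\Phi_\rho$ is constant, while
\begin{align}\label{circle}
\Psi_p(a)=(1+2x+s^2)^{p/2}-1-px,\qquad x:=\re a\in[-s,s].
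\end{align}
The endpoints $x=\pm s$ correspond to real $a$. The only other possible
extremum is at $x=-s^2/2$; it requires $s\le2$ and gives the value $ps^2/2$.
If $p>2$, this is a minimum and matters only for $\kappa_-$. Then
$\Phi_\rho(s)-ps^2/2$ is convex in $s^2\in[0,4]$. If $p<2$, it is a maximum and
matters only for $\kappa_+$. Then $ps^2/2-\Phi_\rho(s)$ is convex in $s^2$.
In either case the largest value occurs at $s=0$ or $s=2$, that is, at
$a=0$ or $a=-2$.\qed

\vspace{0.3cm}
We now come to the key lemma. Let $(\cdot,\cdot)$ and $|\cdot|$ denote the
Hermitian scalar product and the norm of $\C^m$. For $x,h,k\in\C^m$ put
$$
b(x,h,k):=(|x+h|^2+|k|^2)^{p/2}-|x|^p-p|x|^{p-2}\re(h,x),
$$
the last term being $0$ for $x=0$. This function is continuous.

Fix $B\in\YY_0$ and $c_1,\ldots,c_m\in\C$. For $i\in\{0,1\}$ and $1\le j\le m$ let
$v^i_j,w^i_j\in\bU$ vanish outside $B$. Define
\begin{align*}
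K^i_{jk}&:=(1+v^i_j)\overline{(1+v^i_k)}+w^i_j\overline{w^i_k},\\
Q_i&:=\sum_{j,k}c_j\overline{c_k}\,
e^{-\lambda(v^i_j)-\overline{\lambda(v^i_k)}}\prod_{y\in\eta}K^i_{jk}(y).
\end{align*}
By the Schur product theorem, $Q_i\ge0$. Given $x_1,\ldots,x_m\in\C^m$, write
$$
x:=\sum_jx_j,\qquad h_i(y):=\sum_jv^i_j(y)x_j,\qquad k_i(y):=\sum_jw^i_j(y)x_j.
$$

\begin{lemma}\label{linterp}
Let $\kappa\in[0,\infty)$. Suppose that
\begin{align}\label{local}
\int_B\big[b(x,h_1,k_1)-b(x,h_0,k_0)\big]\,d\lambda\le\kappa|x|^p
\end{align}
for all $x_1,\ldots,x_m\in\C^m$ with $x\ne0$. Then
$\BE Q_1^{p/2}\le e^\kappa\,\BE Q_0^{p/2}$. If all $w^i_j$ vanish, it is enough
to assume \eqref{local} for scalars $x_1,\ldots,x_m$.
\end{lemma}
{\sc Proof:} By continuity, \eqref{local} also holds when $x=0$.
For $\by\in B^n$ and $\by'\in B^{n'}$ the matrix with entries
$$
c_j\overline{c_k}\prod_{l=1}^nK^0_{jk}(y_l)\prod_{l=1}^{n'}K^1_{jk}(y'_l)
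$$
is positive semidefinite. So it equals $((\xi_j,\xi_k))_{j,k}$ for some
$\xi_j\in\C^m$. If all $w^i_j$ vanish, the $\xi_j$ can be taken to be scalars.
For $t\in[0,1]$ put
$$
x_j:=\exp[-(1-t)\lambda(v^0_j)-t\lambda(v^1_j)]\,\xi_j,\qquad
F_t(\by,\by'):=|x|^p.
$$
The value $F_t$ depends only on the matrix, and so is measurable in $(\by,\by')$.
It is continuously differentiable in $t$, with
\begin{align}\label{dF}
\partial_tF_t=p|x|^{p-2}\int_B\re(h_0-h_1,x)\,d\lambda.
\end{align}
Appending a point $y$ to $\by$ multiplies $(x_j,x_k)$ by $K^0_{jk}(y)$. Therefore
\begin{align}\label{append}
F_t((\by,y),\by')=(|x+h_0(y)|^2+|k_0(y)|^2)^{p/2}.
\end{align}
The same holds for appending $y$ to $\by'$, with $h_1,k_1$ in place of $h_0,k_0$.

Let $\BE_t$ denote expectation when $\by$ and $\by'$ are the points of
independent Poisson processes on $B$ with intensity measures $(1-t)\lambda$ and
$t\lambda$. Define
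$$
\phi(t):=\BE_tF_t=e^{-\lambda(B)}\sum_{n,n'\ge0}\frac{(1-t)^nt^{n'}}{n!\,n'!}
\int_{B^{n+n'}}F_t\,d\lambda^{n+n'}.
$$
Then $\phi(i)=\BE Q_i^{p/2}$ for $i=0,1$. Both $F_t$ and $|\partial_tF_t|$ are at
most $C^{1+n+n'}$ for a constant $C$, so we may differentiate termwise. This gives
$$
\phi'(t)=\BE_t\Big[\partial_tF_t+\int_B\big(F_t(\by,(\by',y))
-F_t((\by,y),\by')\big)\,\lambda(dy)\Big].
$$
By \eqref{dF} and \eqref{append}, the expression in square brackets is the left
side of \eqref{local}. Hence $\phi'\le\kappa\phi$, and the lemma follows.\qed

\vspace{0.3cm}
Let $\bH_{p,\rho}$ be the space of sequences $h=(h_n)_{n\ge0}$ of symmetric
measurable functions $h_n:\BY^n\to\C$, modulo null sets, for which
$$
\|h\|_{p,\rho}:=\Big\|\Big(\sum_{n=0}^\infty\frac{\rho^{2n}}{n!}
\eta^{(n)}(|h_n|^2)\Big)^{1/2}\Big\|_p<\infty.
$$
Thus $\|Tf\|_{p,\rho}=\|S_\rho f\|_p$, and $\bH_{2,1}$ is the usual Fock space.

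\begin{lemma}\label{ldense}
The space $T\bG$ is dense in $\bH_{p,\rho}$. For $B\in\YY_0$, the map
$h\mapsto h_n$ is continuous from $\bH_{p,\rho}$ to $L^p(B^n,\lambda^n)$.
\end{lemma}
{\sc Proof:} Restricting to the event $\{\eta(B)=n\}$ gives
$$
\|h\|_{p,\rho}^p\ge\frac{\rho^{np}e^{-\lambda(B)}}{n!}\int_{B^n}|h_n|^pd\lambda^n,
$$
which is the second claim. For the first, dominated convergence reduces us to
sequences with a single nonzero entry $h_n$, bounded and vanishing outside
some $B^n$ with $B\in\YY_0$. For such an entry \eqref{Mecke} gives
$$
\BE\big[\eta^{(n)}(|h_n|^2)^{p/2}\big]
\le\BE\big[\eta(B)^{np/2}\eta^{(n)}(|h_n|^p)\big]
=\BE\big[(\eta(B)+n)^{np/2}\big]\int|h_n|^pd\lambda^n.
$$
By polarization, the functions $u^{\otimes n}$ with $u\in\bU$ vanishing outside
$B$ span a dense subspace of the symmetric functions in $L^p(B^n,\lambda^n)$.
So we may take $h_n=u^{\otimes n}$. For $k>n$ and $\omega:=e^{2\pi i/k}$, the
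sequence $k^{-1}\sum_{l=1}^k\omega^{-ln}Te_{\omega^lu}$ has $j$th entry
$u^{\otimes j}$ if $j\equiv n$ modulo $k$, and $0$ otherwise. It is dominated
entrywise by $Te_{|u|}$, so it tends to $h$ as $k\to\infty$.\qed

\begin{theorem}\label{tbest}
Let $\rho>0$ and $c_\pm:=\lambda(\BY)\kappa_\pm(\rho)$, where $\infty\cdot0:=0$.

{\rm (i)} If $c_-<\infty$, then $\|S_\rho f\|_p^p\le e^{c_-}\|f\|_p^p$ for all $f\in L^p$.

{\rm (ii)} If $c_+<\infty$, then every $h\in\bH_{p,\rho}$ equals $Tf$ for a unique
$f\in L^p$, and $\|f\|_p^p\le e^{c_+}\|S_\rho f\|_p^p$.

Both constants are best possible, even for real $f\in\bG$. If $c_-$ or $c_+$ is
infinite, no finite constant will do in the corresponding inequality.
\end{theorem}
{\sc Proof:} First let $f=\sum_jc_je_{u_j}\in\bG$, and let all $u_j$ vanish outside
$B\in\YY_0$. In Lemma \ref{linterp} the choice $(v_j,w_j)=(u_j,0)$ gives
$Q=|f(\eta)|^2$. The choice $(v_j,w_j)=(0,\rho u_j)$ gives
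$$
Q=\sum_{j,k}c_j\overline{c_k}\prod_{y\in\eta}
\big(1+\rho^2u_j(y)\overline{u_k(y)}\big)=(S_\rho f)^2.
$$
Let $x,\xi\in\C^m$ with $x\ne0$. By the Cauchy-Schwarz inequality there is
$a\in\C$ with $|a|=|\xi|/|x|$ and $\re a=\re(\xi,x)/|x|^2$. Then
$$
b(x,\xi,0)=|x|^p\Psi_p(a),\qquad b(x,0,\rho\xi)=|x|^p\Phi_\rho(a).
$$
Take $\xi=\sum_ju_j(y)x_j$. By Lemma \ref{lreal}, \eqref{local} holds with
$\kappa=c_-$ for one ordering of our two choices, and with $\kappa=c_+$ for the
other. This proves both inequalities on $\bG$.

Given $f\in L^p$, choose $f^k\in\bG$ tending to $f$ in $L^p$. By Lemma \ref{lbasic}
we may pass to a subsequence along which $T_nf^k\to T_nf$ $\lambda^n$-a.e.\ for
every $n$. Since $\BE\eta^{(n)}=\lambda^n$, almost surely this convergence holds
$\eta^{(n)}$-a.e. Fatou's lemma now gives (i).

Given $h\in\bH_{p,\rho}$, choose $f^k\in\bG$ with $Tf^k\to h$, using Lemma
\ref{ldense}. By the inequality on $\bG$, the sequence $(f^k)$ is Cauchy in $L^p$,
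and its limit $f$ satisfies $\|f\|_p^p\le e^{c_+}\|h\|^p_{p,\rho}$. The continuity
statements in Lemmas \ref{lbasic} and \ref{ldense} show that $Tf=h$. Uniqueness
is part of Lemma \ref{lbasic}.

For optimality, apply \eqref{expo} with $u=a\I_B$ and take the supremum over
$a\in\R$ and $B\in\YY_0$.\qed

\vspace{0.3cm}
\noindent
{\sc Proof of Theorem \ref{tfock}:} Since $\kappa_-(\alpha_p)=\kappa_+(\beta_p)=0$,
Theorem \ref{tbest} gives \eqref{main}; for the second inequality take $h=Tf$ if
$\|S_{\beta_p}f\|_p<\infty$. If $\rho>\alpha_p$, then $c_->0$, and $c_-=\infty$ when
$\lambda(\BY)=\infty$. The same is true of $c_+$ if $\rho<\beta_p$.\qed

\section{Chaos expansion}\label{schaos}

We keep $1<p<\infty$ fixed and begin with the norm of a second quantized operator.

\begin{theorem}\label{tnorm}
Let $A:\bU\to\bU$ be linear, and put
$$
\kappa(A):=\sup_{u\in\bU}\int\big(\Psi_p(Au)-\Psi_p(u)\big)\,d\lambda.
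$$
There is a bounded operator $P_A$ on $L^p$ with $P_Ae_u=e_{Au}$ for all $u\in\bU$
if and only if $\kappa(A)<\infty$. In that case $\|P_A\|=e^{\kappa(A)/p}$.
\end{theorem}
{\sc Proof:} Necessity and the lower bound on the norm follow from \eqref{expo}.
Suppose $\kappa(A)<\infty$. Apply Lemma \ref{linterp} with $v^0_j=u_j$,
$v^1_j=Au_j$ and $w^i_j=0$. For scalars $x_j$ with $x\neq0$, let
$u:=\sum_jx_ju_j/x\in\bU$. Then $b(x,h_0,0)=|x|^p\Psi_p(u)$ and, by linearity,
$b(x,h_1,0)=|x|^p\Psi_p(Au)$. So \eqref{local} holds with $\kappa=\kappa(A)$, and
$$
\Big\|\sum_jc_je_{Au_j}\Big\|_p^p\le e^{\kappa(A)}\Big\|\sum_jc_je_{u_j}\Big\|_p^p.
$$
Hence $P_A$ is well defined on $\bG$ and extends to $L^p$ with the stated norm.\qed

\vspace{0.3cm}
When $A$ is multiplication by $z\in\C$ we write $P_z$. Then
\begin{align}\label{Pz}
\|P_z\|^p=\exp\Big[\lambda(\BY)\sup_{a\in\C}\big(\Psi_p(za)-\Psi_p(a)\big)\Big].
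\end{align}
Thus $P_z$ is a contraction exactly when $z\in\Lambda_p$. If
$\lambda(\BY)=\infty$, it is not bounded for any other $z$.

\begin{lemma}\label{ldomain}
We have $r_p>0$. There is $\theta>0$ such that $e^{-\tau}$ lies in the interior of
$\Lambda_p$ whenever $|\im\tau|<\theta\re\tau$. For $f\in L^p$, the map
$z\mapsto P_zf$ is continuous on $\Lambda_p$ and holomorphic in its interior.
\end{lemma}
{\sc Proof:} By \eqref{size}, $\Psi_p(za)\le(C/c)|z|^{\min(p,2)}\Psi_p(a)$ for
$|z|\le1$, so $r_p>0$. The set $\Lambda_p$ is closed and convex and contains $1$.
Hence it contains the convex hull of $1$ and the disc $\{|z|\le r_p\}$. It follows
that, for some $\theta>0$, it contains $e^{-\tau}$ for all small $\tau$ with
$|\im\tau|<\theta\re\tau$. As $\Lambda_p$ is closed under multiplication, the
restriction to small $\tau$ can be dropped. The exponential map is open, so these
points are interior.

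For $u\in\bU$ the map $z\mapsto e_{zu}$ is entire with values in $L^p$. Indeed, it
is pointwise entire and is dominated, locally in $z$, by $C^{1+\eta(B)}$ for some
$B\in\YY_0$. Since $\bG$ is dense and $\|P_z\|=1$ on $\Lambda_p$, the map
$z\mapsto P_zf$ is a uniform limit of entire functions there.\qed

\vspace{0.3cm}
\noindent
{\sc Proof of Theorem \ref{tchaos}:} Define $J_n$ by the Taylor expansion
$$
P_zf=\sum_{n=0}^\infty z^nJ_nf,\qquad|z|<r_p.
$$
Cauchy's estimate gives $\|J_n\|\le r_p^{-n}$. By \eqref{expo} we have
$\BE(P_ze_u)(\eta)e_v(\eta)=e^{z\lambda(uv)}$. Comparing coefficients shows that
\begin{align}\label{Jn}
\BE(J_nf)(\eta)g(\eta)=\frac1{n!}\langle T_nf,T_ng\rangle_n
\end{align}
for $f,g\in\bG$. By Lemma \ref{lbasic} this extends to $f\in L^p$ and $g\in\bG$.
If also $f\in L^2$, then the chaos expansion of $g$ and the isometry of the
multiple integrals show that the right side equals $\BE I_n(T_nf)g(\eta)/n!$.
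So $J_nf=I_n(T_nf)/n!$ by Lemma \ref{lbasic}(i).

For $c>0$ let $\gamma_c$ be the polygonal path from $\infty-i\pi$ through
$c-i\pi$ and $c+i\pi$ to $\infty+i\pi$. In a logarithmic variable, Hankel's
formula reads
$$
\frac1{\Gamma(1+x)}=\frac1{2\pi i}\int_{\gamma_c}\exp(e^\tau)e^{-x\tau}d\tau,
\qquad x\ge0.
$$
The function $\exp(e^\tau)$ is absolutely integrable along $\gamma_c$.
Fix $c_0>\pi/\theta$. Given $\varepsilon>0$, choose $c\ge c_0$ with
$e^{-\varepsilon c}<r_p$. Summing under the integral sign gives
$$
\sum_{n=0}^\infty\frac{J_nf}{\Gamma(1+\varepsilon n)}
=\frac1{2\pi i}\int_{\gamma_c}\exp(e^\tau)P_{\exp(-\varepsilon\tau)}f\,d\tau.
$$
By Lemma \ref{ldomain} and Cauchy's theorem we may replace $c$ by $c_0$.
On $\gamma_{c_0}$ the vector $P_{\exp(-\varepsilon\tau)}f$ has norm at most $\|f\|_p$
and tends to $P_1f=f$ as $\varepsilon\downarrow0$. Dominated convergence and
the case $x=0$ of Hankel's formula yield \eqref{chaos}.

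Finally suppose $\limsup_n\|J_n\|^{1/n}<1/r_p$. Then $\sum_nz^nJ_n$ converges in
operator norm for some $z\notin\Lambda_p$. The sum maps $e_u$ to $e_{zu}$, because
the $J_ne_u$ are the Taylor coefficients of the entire function $z\mapsto e_{zu}$.
By \eqref{Pz}, this is impossible if $\lambda(\BY)=\infty$.\qed

\begin{remark}\label{rlattice}\rm
Let $p\ne2$. The odd function $\Psi_p(-s)-\Psi_p(s)$ equals
$(s-1)^p-(s+1)^p+2ps$ for $s\ge1$, so it is unbounded above on $\R$.
Thus $-1\notin\Lambda_p$ and $r_p<1$. Moreover, for every $\lambda$ there is
$f\in L^p$ such that $((-1)^nT_nf)_{n\ge0}$ does not belong to $TL^p$.
Otherwise Lemma \ref{lbasic} and the closed graph theorem would give a bounded
operator sending $e_u$ to $e_{-u}$, contrary to Theorem \ref{tnorm}.
So the range $TL^p$ cannot be described in terms of the moduli $|T_nf|$.
\end{remark}

\begin{remark}\label{rrp}\rm
If $1/p+1/q=1$, then $\Psi_p/p$ and $\Psi_q/q$ are convex conjugates for the
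pairing $\re(ab)$. So $z\in\Lambda_p$ if and only if
$\re(zab)\le\Psi_p(a)/p+\Psi_q(b)/q$ for all $a,b\in\C$, and hence $r_p=r_q$.
For $p\ge2$ we claim that
$$
r:=\frac{\log(2p)}{2p+\log(2p)}\le r_p\le\frac{(1+4p)^{1/p}-1}2.
$$
Both bounds are asymptotic to $(\log p)/(2p)$. The upper bound follows from
$r_p\le1$ and $\Psi_p(2r_p)\le\Psi_p(-2)=2p$.

For the lower bound let $|z|\le r$, $|a|=s$ and $s_0:=2/(1-r)$, so that
$e^{prs_0}=2p$. Taylor's formula shows that $\Psi_p(za)\le\Psi_p(rs)$ and that
$\Psi_p(t)/t^2$ is nondecreasing in $t>0$. By \eqref{circle} we have
$\Psi_p(a)\ge ps^2/2$, and also $\Psi_p(a)\ge\Psi_p(-s)$ if $s\ge2$.
If $s\le s_0$, then $\Psi_p(rs)\le s^2e^{prs_0}/s_0^2\le ps^2/2$.
If $s\ge s_0$, then $1+rs\le s-1$ and so $\Psi_p(rs)\le\Psi_p(-s)$.
In both cases $\Psi_p(za)\le\Psi_p(a)$.
\end{remark}

\section{Covariance identities}\label{scov}

{\sc Proof of Theorem \ref{tcov}:} (i) Using $\BE\eta^{(n)}=\lambda^n$, the
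Cauchy-Schwarz inequality, H\"older's inequality and Theorem \ref{tfock}, we obtain
$$
\sum_{n=0}^\infty\frac{(\alpha_p\alpha_q)^n}{n!}\int|T_nf\,T_ng|\,d\lambda^n
\le\BE[S_{\alpha_p}f\cdot S_{\alpha_q}g]\le\|f\|_p\|g\|_q.
$$
So $\langle T_nf,T_ng\rangle_n$ is a continuous bilinear form on $L^p\times L^q$,
and \eqref{Jn} extends to all $g\in L^q$. Now \eqref{cov} and the lower bound
for the radius follow from Theorem \ref{tchaos}.

Let $\lambda(\BY)=\infty$ and $r>r_p$. The bilinear forms
$r^n\langle T_nf,T_ng\rangle_n/n!$ have norms $r^n\|J_n\|$, which are unbounded.
By the Banach-Steinhaus theorem, the pairs $(f,g)$ at which these forms stay
bounded make up a meagre set. For a pair outside the union of these sets over
$r=r_p+1/k$, $k\ge1$, the radius is $r_p$.

(ii) Choose finite conjugate exponents $p_1\le p$ and $q_1\le q$. By (i), each
term of the series is a continuous bilinear form on $L^p\times L^q$. If
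$\min(p,q)\ge2$, we can apply \eqref{LP}.

Suppose that $\lambda(\BY)<\infty$ and $1/p+1/q<1$. Then we may take $p_1<p$ and
$q_1<q$. With $t:=2^{p_1}$, \eqref{TR} and Jensen's inequality give
$|T_nf(\by)|^{p_1}\le t^n\sum_JR_{|J|}(|f|^{p_1})(\by_J)$. By \eqref{Mecke} and
H\"older's inequality,
$$
\sum_{n=0}^\infty\frac1{n!}\int|T_nf|^{p_1}d\lambda^n
\le e^{t\lambda(\BY)}\,\BE\big[|f(\eta)|^{p_1}(1+t)^{\eta(\BY)}\big]<\infty.
$$
The same holds for $g$ and $q_1$. Since $|xy|\le|x|^{p_1}+|y|^{q_1}$, the series in
\eqref{LP} converges absolutely. By \eqref{cov} and dominated convergence its
sum is $\BE f(\eta)g(\eta)$.

For the converse we may assume that $p<2$ and that the series always converges.
By the Banach-Steinhaus theorem,
$|\langle T_nf,T_ng\rangle_n|/n!\le C\|f\|_p\|g\|_q$ for all $n$. Apply this to
exponential functions, multiply by $r^n$ and sum over $n$. We get
\begin{align}\label{test}
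e^{r\lambda(B)|ab|}\le\frac C{1-r}\|e_{a\I_B}\|_p\|e_{b\I_B}\|_q,
\qquad0<r<1,\ a,b\in\R,\ B\in\YY_0.
\end{align}
If $\lambda(\BY)=\infty$, take $a=2$ and $b=-2$, so that
$|e_{b\I_B}(\eta)|=e^{2\lambda(B)}$. Letting $\lambda(B)\to\infty$ and then $r\uparrow1$
gives $4\le\Psi_p(2)/p+2$, that is, $3^p\ge1+4p$. This is false for $0<p<2$, by
strict convexity and equality at $p=0$ and $p=2$.

If $\lambda(\BY)<\infty$ and $1/p+1/q=1$, then $q>2$. For large $s$ take $B=\BY$,
$a=s^{q-1}-1$, $b=-s-1$ and $r=1-s^{-q}$. Then $(1-r)|ab|$ is bounded, and
$$
|ab|-\Psi_p(a)/p-\Psi_q(b)/q=2s^{q-1}-2s-2.
$$
By \eqref{expo} and \eqref{test} this is at most a constant times $\log s$,
a contradiction.\qed

\section{The integrability threshold}\label{sthresh}

We use two classical facts. The first is part of the Denjoy-Carleman theorem
\cite[Theorem 19.11]{Ru87}. If $(m_n)$ is log-convex with $m_0=1$, then
\begin{align}\label{DC}
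\int_0^\infty\log\Big(\sup_{n\ge0}\frac{t^n}{m_n}\Big)\frac{dt}{1+t^2}=\infty
\quad\Longrightarrow\quad\sum_{n=1}^\infty m_n^{-1/n}=\infty.
\end{align}
The second is Carleman's criterion \cite[Theorem 4.3]{Sc17}. Two finite measures
on $\R_+$ with the same finite moments $s_n$ coincide if
$\sum_ns_n^{-1/(2n)}=\infty$. Note also that $\ell$ is nondecreasing, and that
$\ell(k^{ck})\sim ck$ as $k\to\infty$ for each $c>0$.

\begin{lemma}\label{lweight}
Let $W$ be a weight, let $B\in\YY_0$ and $N:=\eta(B)$. If $X\ge0$ is a random
variable with $\BE V(X)<\infty$, then $\BE Xe^{W(N/2)}<\infty$.
\end{lemma}
{\sc Proof:} On the event $\{\ell(X)\ge N/2\}$ we have $Xe^{W(N/2)}\le V(X)$.
On its complement, $X\le C+N^{2N/3}$ for a constant $C$. Since $W(x)=O(x)$ and
$\BE N^{2N/3}e^{cN}<\infty$ for every $c$, the result follows.\qed

\begin{lemma}\label{lunique}
Let $W$ be a weight with $\int_1^\infty W(x)x^{-3/2}dx=\infty$. Let $h$ be real
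and admissible with $Th=0$. Suppose that $\BE h^-(\eta)e^{W(\eta(B)/2)}<\infty$
for all $B\in\YY_0$. Then $h(\eta)=0$ almost surely.
\end{lemma}
{\sc Proof:} Put $m_n:=\sup_{t\ge1}t^ne^{-W(t^2)}$. This sequence is finite and
log-convex, with $m_0=1$. Fix $t\ge1$, let $\sigma\ge0$ be the slope of a supporting
line of $\tau\mapsto W(e^{2\tau})$ at $\tau=\log t$, and let $n:=\lfloor\sigma\rfloor$.
Then
$$
m_n\le\sup_{s\ge1}s^\sigma e^{-W(s^2)}=t^\sigma e^{-W(t^2)},
$$
so that $t^n/m_n\ge e^{W(t^2)}/t$. By our assumption on $W$, \eqref{DC} applies.
As $m_n^{1/n}$ is nondecreasing, we obtain $\sum_nm_{2n}^{-1/(2n)}=\infty$.

Let $h^+:=\max(h,0)$. By \eqref{TR}, $R_nh^+=R_nh^-$ almost everywhere. So
\eqref{Mecke} gives $\BE h^+(\eta)\eta^{(n)}(g)=\BE h^-(\eta)\eta^{(n)}(g)$ for all
$n$ and all measurable $g\ge0$. Take $v\in\bU$ with $0\le v\le\I_B/2$, where
$B\in\YY_0$, and let $Z:=\eta(v)$. Each power of $Z$ is a finite sum of terms
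$\eta^{(k)}(g)$ with $g\ge0$. Therefore the measures
$\BE[h^\pm(\eta)\I\{Z\in\cdot\}]$ have the same moments $s_n$. Since
$Z^n\le m_{2n}e^{W(Z)}$ and $Z\le\eta(B)/2$, we have $s_n\le Cm_{2n}$.
By Carleman's criterion the two measures coincide. Hence
$\BE h(\eta)e^{-t\eta(v)}=0$ for all $t\ge0$, and Lemma \ref{lbasic}(i) applies.\qed

\vspace{0.3cm}
\noindent
{\sc Proof of Theorem \ref{tthresh}:} (i) In view of Theorem \ref{tfock}, it is enough
to show that $\|S_{\beta_p}f\|_p<\infty$ implies $f\in L^p$. By Theorem
\ref{tbest}(ii) there is $\tilde f\in L^p$ with $T\tilde f=Tf$. Taking the real
part, we may assume $\tilde f$ is real. Let $h:=f-\tilde f$, so that
$h^-\le f^-+|\tilde f|$. By Lemma \ref{lweight} and H\"older's inequality, $h$
satisfies the assumptions of Lemma \ref{lunique}. Hence $f=\tilde f\in L^p$.
The case $p=2$ gives \eqref{iso}.

(ii) As $W$ is nondecreasing, finiteness of the integral implies
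$W(x)=o(\sqrt x)$. It also implies that $w(t):=(1+t^2)^{-1}e^{-W(8t^2)}$ satisfies
$\int_\R|\log w(t)|(1+t^2)^{-1}dt<\infty$. So there is an outer function $F$ in the
upper half-plane with $|F|=w$ almost everywhere on $\R$; see
\cite[Chapter II]{Ga07} for this and the following facts. For each $n$, the
function $(z+i)^nF(z)$ is outer with integrable boundary values, and therefore
belongs to the Hardy space $H^1$. The Fourier transform of an $H^1$ function
vanishes on a closed half-line ending at $0$. Consequently $\int_\R t^nF(t)\,dt=0$
for all $n\ge0$.

Let $\nu$ be the image of $F(t)\,dt$ under $t\mapsto t^2$. All moments of $\nu$
vanish, and $\int e^{W(8x)}|\nu|(dx)<\infty$. Also $\nu\ne0$: otherwise $F$ would be
odd on $\R$, and its Fourier transform would vanish on both half-lines. Define
$$
c_k:=\int e^{-x}\frac{x^k}{k!}\,\nu(dx),\qquad k\ge0.
$$
Not all $c_k$ vanish, because $\sum_kc_ks^k$ is the Laplace transform of $\nu$
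at $1-s$ for $0\le s\le1$. If $N_x$ is Poisson with mean $x$, then
$$
\BE e^{W(2N_x)}\le e^{W(8x)}+C\,\BE\big[e^{N_x/2}\I\{N_x>4x\}\big]
\le e^{W(8x)}+Ce^{-2x}\BE e^{N_x}\le e^{W(8x)}+C.
$$
Writing $(k)_j:=k(k-1)\cdots(k-j+1)$, we conclude that
\begin{align}\label{ck}
\sum_{k=0}^\infty|c_k|e^{W(2k)}<\infty,\qquad
\sum_{k=0}^\infty c_k(k)_j=\int x^j\,\nu(dx)=0,\quad j\ge0,
\end{align}
with absolute convergence. Passing to real or imaginary parts, we may take the
$c_k$ real and not all zero.

Choose $B$ with $0<\lambda(B)<\infty$ and let $\pi_k:=\BP(\eta(B)=k)$. Define
$f(\mu):=c_k/\pi_k$ if $\mu(B)=k<\infty$, and $f(\mu):=0$ otherwise. For large $k$
we have $|c_k|/\pi_k\le k^{3k/2}$ and so $\ell(|c_k|/\pi_k)\le2k$. By \eqref{ck},
$\BE V(|f(\eta)|)<\infty$. If exactly $j$ of $y_1,\ldots,y_n$ lie in $B$, then
$$
R_nf(\by)=\sum_{k=0}^\infty\pi_k\frac{c_{k+j}}{\pi_{k+j}}
=\lambda(B)^{-j}\sum_{k=0}^\infty c_k(k)_j=0,
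$$
again with absolute convergence. Thus $f$ is admissible and $Tf=0$.
Since $\BP(f(\eta)\neq0)>0$, Lemma \ref{lbasic}(ii) shows that $f\notin L^2$.\qed

\begin{thebibliography}{99}

\bibitem{AK24}
Adamczak, R.\ and Kutek, D.\ (2024).
Exponential inequalities and laws of the iterated logarithm for multiple
Poisson-Wiener integrals and Poisson $U$-statistics. arXiv:2408.04090.

\bibitem{Bo80}
Bourgain, J.\ (1980). Walsh subspaces of $L^p$-product spaces.
{\em S\'eminaire d'Analyse Fonctionnelle 1979--1980}, \'Ecole Polytechnique,
Palaiseau.

\bibitem{Ca52}
Carleson, L.\ (1952). Sets of uniqueness for functions regular in the unit circle.
{\em Acta Math.} {\bf 87}, 325-345.

\bibitem{CP25}
Cristofaro, L.\ and Peccati, G.\ (2025). The Poisson multiplication formula.
arXiv:2505.11389.

\bibitem{DP18}
D\"obler, C.\ and Peccati, G.\ (2018). Fourth moment theorems on the Poisson space:
analytic statements via product formulae.
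{\em Electron.\ Commun.\ Probab.} {\bf 23}.

\bibitem{Ep89}
Epperson, J.B.\ (1989). The hypercontractive approach to exactly bounding an
operator with complex Gaussian kernel. {\em J.\ Funct.\ Anal.} {\bf 87}, 1-30.

\bibitem{Ga07}
Garnett, J.B.\ (2007). {\em Bounded Analytic Functions.} Revised first edition,
Springer, New York.

\bibitem{Ha49}
Hardy, G.H.\ (1949). {\em Divergent Series.} Clarendon Press, Oxford.

\bibitem{Ho24}
Hopkins, M.\ (2024). Hypercontractivity on HDX II: symmetrization and $q$-norms.
arXiv:2408.16687.

\bibitem{Ja97}
Janson, S.\ (1997). On complex hypercontractivity.
{\em J.\ Funct.\ Anal.} {\bf 151}, 270-280.

\bibitem{Kw10}
Kwapie\'n, S.\ (2010). On Hoeffding decomposition in $L_p$.
{\em Illinois J.\ Math.} {\bf 54}, 1205-1211.

\bibitem{LP11}
Last, G.\ and Penrose, M.D.\ (2011). Poisson process Fock space representation,
chaos expansion and covariance inequalities.
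{\em Probab.\ Theory Related Fields} {\bf 150}, 663-690. arXiv:0909.3205.

\bibitem{LP17}
Last, G.\ and Penrose, M.D.\ (2017). {\em Lectures on the Poisson Process.}
Cambridge University Press.

\bibitem{Li90}
Lieb, E.H.\ (1990). Gaussian kernels have only Gaussian maximizers.
{\em Invent.\ Math.} {\bf 102}, 179-208.

\bibitem{OD14}
O'Donnell, R.\ (2014). {\em Analysis of Boolean Functions.}
Cambridge University Press.

\bibitem{Ru87}
Rudin, W.\ (1987). {\em Real and Complex Analysis.} Third edition,
McGraw-Hill, New York.

\bibitem{Sc17}
Schm\"udgen, K.\ (2017). {\em The Moment Problem.} Springer, Cham.

\bibitem{Su84}
Surgailis, D.\ (1984). On multiple Poisson stochastic integrals and associated
Markov semigroups. {\em Probab.\ Math.\ Statist.} {\bf 3}, 217-239.

\bibitem{Tr22}
Trauthwein, T.\ (2022). Quantitative CLTs on the Poisson space via Skorohod
estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782.

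\end{thebibliography}
\end{document}
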